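\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{thmex}{Theorem \ref{example}}
\newtheorem*{corfin}{Corollary \ref{finite}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{The ascending chain condition for actions of\\ finitely generated groups on $\R$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Guirardel's structure theorem for actions of finitely generated groups on $\R$-trees holds under the ascending chain condition alone, with no hypothesis on the stabilizers of unstable arcs. This condition cannot be weakened to stability in the sense of Bestvina and Feighn: we construct a finitely generated group with property (FA) having a non-trivial stable action with abelian arc stabilizers.

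The positive result comes from a splitting theorem for closed, nowhere dense, invariant sets of directions.
\end{abstract}

Many limiting arguments in group theory end with an action on an $\R$-tree, from which one wants to extract a splitting of the group. The theory initiated by Rips does this when the stabilizers of nested arcs behave well. Write $G(I)$ for the pointwise stabilizer of an arc $I$, and call $I$ \emph{stable} if all its subarcs have the same stabilizer. The action is \emph{BF-stable} if each arc has a stable subarc. It satisfies the \emph{ascending chain condition} if $G(I_n)$ is eventually constant whenever $I_1\supset I_2\supset\cdots$ are arcs shrinking to a point. The second property implies the first.

For finitely presented groups, BF-stability is enough. Bestvina and Feighn \cite{BF95} proved that a non-trivial minimal BF-stable action, other than an action on a line, gives a splitting over a group which is cyclic modulo a subgroup fixing an arc. Guirardel and Levitt \cite[Theorem 9.9]{GL15} extended this to hypostable actions of relatively finitely presented groups. See \cite{Fio26} for recent results on point stabilizers in the finitely presented case.

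For groups that are only finitely generated, Sela \cite{Sel97} obtained a structure theorem when tripods and unstable arcs have trivial stabilizers (see \cite{Gui08} about this second assumption). Guirardel \cite{Gui08} generalized it to actions satisfying the ascending chain condition and two further hypotheses: the stabilizer of an unstable arc must be finitely generated, and it must not be conjugate to a proper subgroup of itself. It is enough to check these on subarcs of a finite spanning family. To our knowledge this is still the most general structure theorem for finitely generated groups; it is the one used in \cite{GH19}, for instance. Some stability is needed. Dunwoody \cite{Dun99} found an action with finite arc stabilizers of a finitely generated group having no small splitting, and Minasyan \cite{Min16} found one where the group has no splitting at all. Neither action is BF-stable.

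\medskip
We remove both of Guirardel's extra hypotheses.

\begin{main}
Let $G$ be finitely generated relative to a finite, possibly empty, family of subgroups $\cH$. Let $G$ act minimally and non-trivially on an $\R$-tree $T$, each group of $\cH$ fixing a point. If the action satisfies the ascending chain condition, then one of the following holds.
\begin{enumerate}
\item $G$ splits relative to $\cH$ over the stabilizer of an unstable arc or of an infinite tripod.
\item $T$ is a graph of actions in which every vertex action is simplicial, of Seifert type, or axial.
\end{enumerate}
\end{main}

The conclusion is that of \cite{Gui08}, and the terms are recalled in Section \ref{prelim}. In particular, the edge group in (1) is a full pointwise stabilizer.

The natural next step would be to assume only BF-stability, as for finitely presented groups. This is impossible, even if one keeps the two hypotheses just removed, assumes that arc stabilizers are abelian, and asks only for some splitting.

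\begin{thmex}
There is a finitely generated group with property (FA) that has a non-trivial minimal BF-stable action on an $\R$-tree, in which all arc stabilizers are elementary abelian $3$-groups and all unstable arcs have finite stabilizers.
\end{thmex}

Thus the theorem of Bestvina and Feighn fails for finitely generated groups. On the other hand, to obtain a splitting one needs the chain condition only along one closed invariant set of directions (Theorem \ref{local}). Here is a consequence in which no stability is assumed.

\begin{corfin}
Let a finitely generated group $G$ act minimally on an $\R$-tree $T$. If at least one direction of $T$ has finite stabilizer, then $T$ is a line or $G$ splits over a finite-by-cyclic group.
\end{corfin}

Like Guirardel, we prove the Main Theorem by reducing it to the case where every arc is a finite union of stable arcs, and we quote that case from \cite{Gui08}. The reduction is new. The directions that belong to no stable arc form a closed invariant set, and we pass to a minimal closed invariant subset $Z$. The chain condition makes stabilizers locally constant on $Z$. We then consider $G$-graphs whose edges are labelled by pieces of $Z$ and carry the full stabilizers from the start, and we show that such a graph of least complexity is a tree. Since no arc stabilizer is approximated by its subgroups, its finite generation plays no role.

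Section \ref{prelim} introduces the space of directions. Section \ref{splitting} constructs the splitting, and Section \ref{piecewise} deduces piecewise stability. The Main Theorem and its local version are proved in Section \ref{proofs}. Section \ref{sec-example} contains the example and can be read independently of Sections \ref{splitting}--\ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Basic vocabulary}

Actions on $\R$-trees are isometric, actions on graphs are without inversions, and arcs are compact and non-degenerate. An action is \emph{non-trivial} if it has no global fixed point, and \emph{minimal} if there is no proper invariant subtree. A \emph{finitely generated pair} $(G,\cH)$ consists of a group and a finite family of subgroups which, together with finitely many elements, generate it. In an action or a splitting of the pair, the members of $\cH$ are required to fix points. Splittings are non-trivial.

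A \emph{graph of actions} is an $\R$-tree obtained by gluing $\R$-trees $Y_v$ equivariantly along points, following a simplicial $G$-tree \cite[\S1.3]{Gui08}. A vertex action is of \emph{Seifert type} if, modulo its kernel, it is dual to an arational measured foliation on a compact $2$-orbifold. It is \emph{axial} if $Y_v$ is a line on which the vertex group acts with dense orbits through a finitely generated group. An \emph{infinite tripod} consists of three rays which pairwise meet only at their common origin.

An action is \emph{piecewise stable} if each arc is a finite union of stable arcs.

\begin{thm}[{\cite[Theorem 4.1 and proof of Corollary 5.2]{Gui08}}]\label{gui}
Let a finitely generated pair $(G,\cH)$ have a non-trivial minimal piecewise stable action on $T$. Then $(G,\cH)$ splits over the stabilizer of an infinite tripod, or $T$ is a graph of simplicial, Seifert type and axial actions.

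Consequently, $T$ is a line or $(G,\cH)$ splits over a group $C$ having a normal subgroup $C_0$ that fixes an arc, with $C/C_0$ cyclic.
\end{thm}

\subsection{Directions}

A \emph{direction} based at $x\in T$ is a component of $T\setminus\{x\}$. Let $\cD$ be the set of all directions, and $\cD(x,y)$ the set of those containing exactly one of $x,y$. For an arc $I=[x,y]$ we also write $\cD(I)$, and we say that these directions \emph{belong} to $I$. They are the directions which are based in $I$ and meet $I$. We have
\[
\cD(x,z)=\cD(x,y)\mathbin{\triangle}\cD(y,z),\qquad \cD(I)\cap\cD(J)=\cD(I\cap J),
\]
where the last set is empty if $I\cap J$ is not an arc. Give $\cD$ the topology with basis the sets $\cD(I)$. Thus a closed set is nowhere dense exactly when it contains no $\cD(I)$.

Suppose that $\cD(I)$ is covered by sets $\cD(J_\alpha)$. Every point of $I$ then has a neighbourhood in $I$ made of at most two arcs, each inside some $J_\alpha$. So $I$ is a finite concatenation of such arcs. In particular, $\cD(I)$ is compact.

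\begin{lem}\label{minimal}
For a minimal action of a finitely generated pair, every non-empty closed invariant subset of $\cD$ contains a minimal one.
\end{lem}

\begin{proof}
There is a finite subtree such that every arc is covered by finitely many of its translates \cite[Lemma 1.14]{Gui08}. So some compact subset of $\cD$ meets every orbit, and Zorn's lemma applies.
\end{proof}

\subsection{Stabilities}

An isometry preserving a direction fixes its base point and an initial arc in it. Hence the stabilizer $G_\xi$ of $\xi\in\cD$ is the directed union of the groups $G(I)$ with $\xi\in\cD(I)$. Call $\xi$ \emph{tame} if $G_\xi=G(I)$ for one such arc. Under the ascending chain condition, all directions are tame.

For $Z\subset\cD$, put $Z(I)=Z\cap\cD(I)$ and $Z(x,y)=Z\cap\cD(x,y)$.

\begin{dfn}
Let $Z\subset\cD$ be closed and invariant. An arc $I$ is \emph{$Z$-stable} if $G_\xi=G(I)$ for all $\xi\in Z(I)$. The action is \emph{stable along $Z$} if every direction in $Z$ belongs to a $Z$-stable arc.
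\end{dfn}

Subarcs of $Z$-stable arcs are $Z$-stable, and so are arcs with $Z(I)=\emptyset$. Since $Z$ is closed, stability along $Z$ implies that every arc is a finite concatenation of $Z$-stable arcs. A $Z$-stable arc $I$ with $\cD(I)\subset Z$ is stable.

\section{Splitting along a nowhere dense set}\label{splitting}

\begin{thm}\label{key}
Let a finitely generated pair $(G,\cH)$ act minimally on $T$. Let $Z\subset\cD$ be non-empty, closed, invariant and nowhere dense, and assume that the action is stable along $Z$. Then $(G,\cH)$ splits over $G_\xi$ for some $\xi\in Z$.
\end{thm}

Such sets are related to the exceptional sets that Reynolds \cite{Rey10} studied for free groups. The proof uses Stallings folds \cite{Sta83}, and the complexity below is taken from Guirardel's proof of his Extended Scott's Lemma \cite[Theorem 2.1]{Gui08}.

\subsection{Models}

Write $x\sim y$ if $Z(x,y)=\emptyset$. This is an invariant equivalence relation with convex classes, and $Z(x,y)$ depends only on the classes of $x$ and $y$. Let $\bar T=T/{\sim}$. The following lemma holds for any invariant $Z$.

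\begin{lem}\label{fix}
If $g\in G$ preserves the class of $x$ and the class of $y$, it fixes every $\xi\in Z(x,y)$.
\end{lem}

\begin{proof}
Say $y\in\xi$. All the directions $g^n\xi$ contain $y$ but not $x$. Such directions are nested and are determined by their base points, which lie in $[x,y]$. If $g\xi\ne\xi$, the sequence $g^n\xi$ is strictly monotone. Its base points then advance along $[x,y]$ by steps of constant positive length, which is absurd.
\end{proof}

\begin{dfn}
A \emph{model} is a connected $G$-graph $X$ with $X/G$ finite, together with an equivariant map $f:V(X)\to\bar T$, such that:
\begin{itemize}
\item each group in $\cH$ fixes a vertex;
\item for each edge $e$, with endpoints $u,v$, the set $Z_e=Z(f(u),f(v))$ is non-empty, and $G_e=G_\xi$ for all $\xi\in Z_e$.
\end{itemize}
A vertex $v$ is \emph{essential} if $G_e\neq G_v$ for some incident edge $e$. The \emph{complexity} of $X$ is the pair formed by the first Betti number of $X/G$ and the number of orbits of essential vertices. Pairs are ordered lexicographically.
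\end{dfn}

\begin{lem}\label{exist}
There is a model.
\end{lem}

\begin{proof}
Let $S$ be a finite generating set relative to $\cH=\{H_1,\dots,H_p\}$. Form the connected graph with vertex set $G\sqcup\bigsqcup_j G/H_j$ and with edges from each $g$ to $gs$ ($s\in S$) and to $gH_j$. The action on edges is free. Map the vertices equivariantly to $T$, using a fixed point of each $H_j$. Subdivide equivariantly so that the endpoints of each edge map to a single point or to the endpoints of a $Z$-stable arc.

Collapse all edges whose endpoints have equivalent images. For one edge $e$ in each remaining orbit, with corresponding arc $I$, identify $gce$ with $ge$, respecting orientations, for all $g\in G$ and $c\in G(I)$. The image of $e$ has stabilizer $G(I)$, and the map from the vertices to $\bar T$ descends to the quotient.
\end{proof}

\subsection{Folds and subdivisions}

\begin{lem}\label{fold}
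Let $e_1\ne e_2$ be oriented edges of a model $X$, with common origin $u$ and with terminal vertices $v_1,v_2$ satisfying $f(v_1)=f(v_2)$. Assume that $e_2$ is not in the orbit of the reversed edge $\bar e_1$. Identifying $ge_1$ with $ge_2$ for all $g\in G$ gives a model $X'$ whose complexity is at most that of $X$. If the complexities are equal, then $X\to X'$ is injective on fundamental groups.
\end{lem}

\begin{proof}
Since $Z_{e_1}=Z_{e_2}$, the two edges have the same stabilizer $C$. If $ge_1=e_2$, then $g$ fixes $f(u)$ and $f(v_1)$, so $g\in C$ by Lemma \ref{fix}, a contradiction. The two unoriented edges thus lie in distinct orbits, and their common image has stabilizer $C$. Hence $X'$ is a model.

If $Gv_1=Gv_2$, the Betti number of the quotient graph drops. Otherwise it is unchanged, the two orbits merge, and every other vertex keeps its stabilizer and its set of incident edge stabilizers. So the complexity drops if $v_1$ and $v_2$ are both essential.

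It remains to treat the case where $Gv_1\ne Gv_2$ and, say, $v_1$ is inessential. Then $G_{v_1}=C\subset G_{v_2}$, so the map $gv_1\mapsto gv_2$ is well defined and the merged vertex has stabilizer $G_{v_2}$. It is inessential if $v_2$ is. Thus the complexity does not increase.

For $v=gv_1$, let $\gamma_v$ be the path $g(\bar e_1e_2)$. For all other vertices let $\gamma_v$ be constant. Send each vertex $v$ to the end of $\gamma_v$, and each edge $e$ from $v$ to $w$ to the homotopy class of $\bar\gamma_v e\gamma_w$. Both $ge_1$ and $ge_2$ go to the class of $g(\bar\gamma_ue_2)$, so this endomorphism of the fundamental groupoid of $X$ factors through that of $X'$. It sends each loop to a conjugate of itself. Injectivity follows.
\end{proof}

To produce folds we use Imanishi's theorem, in the following form \cite[Theorem 3.1]{GLP94}. Let $K$ be a finite disjoint union of arcs, and $\Phi$ a finite set of isometries between subarcs of $K$, closed under inversion. Orbits of points are defined using the restrictions of these maps to the interiors of their domains. Then there is a finite invariant set $B\supset\partial K$ such that each component $U$ of $K\setminus B$ is of one of two types:
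\begin{itemize}
\item \emph{finite type}: points of $U$ have finite orbits, and every $\varphi\in\Phi$ whose domain meets $U$ maps all of $U$ onto a component of finite type;
\item \emph{minimal type}: $U$ lies in an invariant union of components in which every orbit is dense.
\end{itemize}

\begin{lem}\label{subdivide}
Let $c$ be a closed edge path in a model $X$. There are a subdivision of $X$, which is a model of the same complexity, and an invariant orientation of its edges, such that:
\begin{itemize}
\item[$(*)$] if $e,e'$ are positively oriented edges crossed by $c$ in either direction, and $Z_e\cap Z_{e'}\ne\emptyset$, then $f$ agrees on their origins and agrees on their terminal vertices.
\end{itemize}
\end{lem}

\begin{proof}
Choose representatives $\epsilon_1,\dots,\epsilon_m$ of the orbits of unoriented edges, and arcs $I_k\subset T$ whose endpoints represent the images under $f$ of the endpoints of $\epsilon_k$. Let $g_i\epsilon_{k(i)}$, for $1\le i\le n$, be the edges crossed by $c$. Put $K=\bigsqcup_k I_k$. Let $\Phi$ consist of the maps
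\[
g_j^{-1}g_i:\ I_{k(i)}\cap g_i^{-1}g_jI_{k(j)}\longrightarrow I_{k(j)}
\]
whose domain is an arc. These maps also act on the directions belonging to their domains, and they preserve membership in $Z$.

We claim that $Z(J)=\emptyset$ if $J$ is the closure of a component of minimal type. Suppose $\xi\in Z(J)$. Its $\Phi$-orbit is infinite, as otherwise the points of $J\cap\xi$ close to its base point would have finite orbits. So this orbit contains a direction based outside $B$. The orbit of that base point is dense in $J$. Hence $Z(J)$ is dense in $\cD(J)$. This is impossible, because $Z$ is closed and nowhere dense.

Cut the closure of each component of finite type into two halves, and orient both towards the midpoint. Let $\cJ$ be the set of halves $J$ with $Z(J)\neq\emptyset$. If the domain of $\varphi\in\Phi$ shares an arc with $J\in\cJ$, then $\varphi$ maps $J$ onto a member of $\cJ$, preserving orientations. By the claim, $Z(I_k)$ is the disjoint union of the sets $Z(J)$ with $J\in\cJ$ and $J\subset I_k$. In particular, the facing endpoints of consecutive members of $\cJ$ are equivalent.

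Subdivide $\epsilon_k$ into one edge for each $J\subset I_k$, in order. Orient this edge like $J$, and map its endpoints to the classes of the endpoints of $J$. To extend this equivariantly, we check that each $g\in G_{\epsilon_k}$ preserves the class of each $z\in I_k$. Let $x$ be an endpoint of $I_k$. Then $gx\sim x$ and $g$ fixes $Z(I_k)$ pointwise, so $Z(z,gz)=Z(x,z)\mathbin\triangle gZ(x,z)=\emptyset$. We obtain a model, and its new vertices are inessential.

The edges of $c$ now correspond to arcs $g_iJ$ with $J\subset I_{k(i)}$. If $g_iJ$ and $g_jJ'$ share a direction, then $g_j^{-1}g_i$ maps $J$ onto $J'$, preserving orientations. This proves $(*)$.
\end{proof}

\subsection{Proof of Theorem \ref{key}}

Take a model $X$ of least complexity. We show that every closed edge path $c$ is null-homotopic. By Lemma \ref{subdivide} we may assume $(*)$. We argue by induction on the length of $c=e_1\cdots e_n$, over all oriented models of least complexity and all closed paths satisfying $(*)$.

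Suppose $n>0$, and let $x_0,\dots,x_n=x_0$ be the images in $\bar T$ of the vertices of $c$. The sets $Z_{e_i}$ are non-empty and pairwise equal or disjoint, and their symmetric difference is empty. So $Z_{e_i}=Z_{e_j}$ for some $i<j$. Choose $j-i$ minimal. Then
\[
Z(x_i,x_{j-1})=Z_{e_{i+1}}\sqcup\dots\sqcup Z_{e_{j-1}}
\]
is disjoint from $Z_{e_i}$. By $(*)$, $x_{j-1}$ is $x_{i-1}$ or $x_i$, and the disjointness excludes $x_{i-1}$. The displayed set is therefore empty. So $j=i+1$ and $x_{i+1}=x_{i-1}$.

By $(*)$, the edges $\bar e_i$ and $e_{i+1}$ are both positive or both negative. If they are distinct, fold them using Lemma \ref{fold}. The complexity cannot drop, so the fold is injective on fundamental groups. The orientation and property $(*)$ pass to the quotient. In either case the path now backtracks. Removing the backtrack shortens it, and the induction applies.

So $X$ is a tree. A vertex fixed by $G$ would give an invariant $\sim$-class. This class would be all of $T$ by minimality, contrary to $Z\ne\emptyset$. As the pair is finitely generated, $X$ has a minimal invariant subtree, and any edge of this subtree gives the required splitting. \qed

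\section{Getting piecewise stability}\label{piecewise}

\begin{lem}\label{tame}
Let $Z$ be a minimal non-empty closed invariant subset of $\cD$. If all directions in $Z$ are tame, then the action is stable along $Z$.
\end{lem}

\begin{proof}
When $Z(I)\neq\emptyset$, put $G_Z(I)=\bigcap_{\xi\in Z(I)}G_\xi$. We claim that for some such arc, $G_\xi$ does not depend on $\xi\in Z(I)$.

Suppose not, and start with any arc $I_1$ with $Z(I_1)\ne\emptyset$. Given $I_n$, choose $\xi\in Z(I_n)$ and $g\in G_\xi\setminus G_Z(I_n)$. Let $I_{n+1}\subset I_n$ be an arc fixed by $g$, at most half as long as $I_n$, with $\xi\in Z(I_{n+1})$. The groups $G_Z(I_n)$ increase strictly.

Let $x$ be the common point of the arcs $I_n$. Each $I_n$ is the union of one or two arcs issuing from $x$, whose directions at $x$ are eventually independent of $n$. Let $\eta$ be one of these directions, and $I_n^\eta$ the corresponding arc. If $\eta\notin Z$, then $Z(I_n^\eta)$ is eventually empty, since $Z$ is closed. If $\eta\in Z$, then by tameness we eventually have $G(I_n^\eta)=G_\eta$, hence $G_Z(I_n^\eta)=G_\eta$. So $G_Z(I_n)$ is eventually constant. This contradiction proves the claim.

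Take $I$ as in the claim and $\xi\in Z(I)$. By tameness, $\xi$ belongs to a subarc $J\subset I$ with $G(J)=G_\xi$. This arc is $Z$-stable. The set $\bigcup_g Z(gJ)$ is non-empty, invariant and open in $Z$, so it equals $Z$.
\end{proof}

\begin{thm}\label{pw}
Let a finitely generated pair $(G,\cH)$ have a minimal action satisfying the ascending chain condition. Then the action is piecewise stable, or $(G,\cH)$ splits over the stabilizer of an unstable arc.
\end{thm}

\begin{proof}
The set $W$ of directions that belong to no stable arc is closed and invariant. If it is empty, the action is piecewise stable by compactness. Otherwise, Lemma \ref{minimal} gives a minimal non-empty closed invariant set $Z\subset W$, and the action is stable along $Z$ by Lemma \ref{tame}.

If $Z$ contained some $\cD(I)$, a $Z$-stable subarc of $I$ would be stable, contradicting $Z\subset W$. So $Z$ is nowhere dense, and Theorem \ref{key} gives a splitting over $G_\xi$ with $\xi\in Z$. By tameness, $G_\xi=G(J)$ for an arc $J$ to which $\xi$ belongs. This arc is unstable since $\xi\in W$.
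\end{proof}

\section{Proof of the Main Theorem and its local version}\label{proofs}

\begin{proof}[Proof of the Main Theorem]
Apply Theorem \ref{pw}, and then Theorem \ref{gui} if the action is piecewise stable.
\end{proof}

\begin{thm}\label{local}
Let a finitely generated pair $(G,\cH)$ act minimally on $T$, and let $Z$ be a non-empty closed invariant set of tame directions. Then $T$ is a line, or $(G,\cH)$ splits over a group $C$ having a normal subgroup $C_0$ that fixes a direction in $Z$, with $C/C_0$ cyclic.
\end{thm}

\begin{proof}
We may assume that $Z$ is minimal, so that the action is stable along $Z$. If $Z$ is nowhere dense, use Theorem \ref{key}.

Otherwise $Z$ equals its interior, by minimality. Every arc is then a finite concatenation of stable arcs $I$ with $\cD(I)\subset Z$ and of arcs with $Z(I)=\emptyset$. Measuring only the length of the former makes $\bar T$ an $\R$-tree with a non-trivial minimal action of $(G,\cH)$; this is a collapse in the sense of \cite[Definition 1.7 and Lemma 1.9]{Gui08}. By Lemma \ref{fix}, an arc $I$ with $\cD(I)\subset Z$ has the same stabilizer as its image in $\bar T$. So $\bar T$ is piecewise stable, and any group fixing an arc of $\bar T$ fixes a direction in $Z$. Theorem \ref{gui} gives the splitting, unless $\bar T$ is a line.

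In that case the kernel of the action on $\bar T$ is a normal subgroup fixing an arc of $T$, so it acts trivially on $T$. Thus $G$ acts on $T$ through a group with an abelian subgroup of index at most $2$. This subgroup contains a hyperbolic element, whose axis is $G$-invariant. So $T$ is a line.
\end{proof}

\begin{cor}\label{finite}
Let a finitely generated group $G$ act minimally on an $\R$-tree $T$. If at least one direction of $T$ has finite stabilizer, then $T$ is a line or $G$ splits over a finite-by-cyclic group.
\end{cor}

\begin{proof}
Any finite subset of $G_\xi$ fixes an arc to which $\xi$ belongs. So for each $n$, the invariant set $\{\xi:|G_\xi|\le n\}$ is closed and consists of tame directions. It is non-empty for some $n$, and Theorem \ref{local} applies.
\end{proof}

\section{An example}\label{sec-example}

\begin{thm}\label{example}
There is a finitely generated group with property (FA) that has a non-trivial minimal BF-stable action on an $\R$-tree, in which all arc stabilizers are elementary abelian $3$-groups and all unstable arcs have finite stabilizers.
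\end{thm}

The group is a direct limit of amalgams over growing finite groups. This scheme, and the use of medians to prove (FA), come from Minasyan \cite{Min16}, who builds on joint work with Dunwoody. We add two features. At each step, the old edge is made to cross short segments of a line with constant arc stabilizer, which gives stability. The edge groups are also permuted along the way, which allows them to be abelian.

Throughout, ${}^gx=gxg^{-1}$.

\subsection{The vertex groups}

The group $\Lambda=SL_3(\Z)$ has property (FA) \cite[I.6.6]{Ser80}. Identify its underlying set with $\N=\{0,1,\dots\}$. Let $\Sigma$ be the group of finitely supported permutations of $\N$, and let $\Gamma=\Sigma\rtimes\Lambda$ be generated by $\Sigma$ and the left translations. Let $A$ be the elementary abelian $3$-group with basis $(b_k)_{k\in\N}$, which $\Gamma$ permutes. Put
\[
A_k=\gen{b_0,\dots,b_{k-1}},\qquad H=(A\rtimes\Gamma)\times\gen r,
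\]
where $r$ has order $2$.

\begin{lem}\label{H}
The group $H$ is finitely generated and has property (FA).
\end{lem}

\begin{proof}
Let $F$ be generated by $b_0$, $r$, and the transpositions exchanging the identity of $\Lambda$ with the members of a finite generating set. Then $H=\gen{\Lambda,F}$, and $F$ is a finite subgroup of the locally finite normal subgroup $(A\rtimes\Sigma)\times\gen r$.

Let $H$ act on a simplicial tree. Let $x$ be fixed by $\Lambda$, and let $y$ be its projection to the fixed tree of $F$. For $g\in\Lambda$, the finite group $\gen{F,{}^gF}$ fixes some point $z$. Both $y$ and $gy$ lie on $[x,z]$, at the same distance from $x$. So $gy=y$, and $H$ fixes $y$.
\end{proof}

\begin{lem}\label{P}
There are a group $P\supset H$, finite subgroups $R_k\subset P$ and elements $a_k\in R_k$, for $k\in\N$, such that:
\begin{enumerate}
\item $R_k=\gen{b_k,{}^{a_k}b_k}$, and $R_k$ contains $r,b_{k+1},b_{k+2},b_{k+3}$ and centralizes $A_k$;
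\item $A\cap{}^{a_k}A=A\cap{}^{a_k^{-1}}A=A_k$;
\item for every $n_0$, the group $P$ is generated by $H$ and the $R_{4n}$ with $n\ge n_0$;
\item $H\cap{}^pH$ is finite for all $p\in P\setminus H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu$ generate $\mathbb F_{81}^*$. In $SL_2(\mathbb F_{81})$, put
\[
b=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
a=\begin{pmatrix}0&-\mu^{-1}\\ \mu&0\end{pmatrix},\quad\text{so that}\quad
{}^ab=\begin{pmatrix}1&0\\-\mu^2&1\end{pmatrix}.
\]
Dickson's theorem \cite[Theorem 2.8.4]{Gor68} says that, for odd $q\neq9$, two opposite elementary matrices with entries $1$ and $\nu$ generate $SL_2(\mathbb F_q)$ whenever $\nu$ generates the field. So $b$ and ${}^ab$ generate $SL_2(\mathbb F_{81})$.

Let $(R_k,a_k)$ be a copy of $(SL_2(\mathbb F_{81}),a)$. Identify $r$ with $-1$, and $b_k,\dots,b_{k+3}$ with a basis of the upper unitriangular group beginning with $b$. This embeds $C_k=A_{k+4}\times\gen r$ in $A_k\times R_k$. Set
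\[
P_k=H*_{C_k}(A_k\times R_k).
\]
In $P_k$, we have $H\cap{}^{a_k^{\pm1}}H=C_k\cap{}^{a_k^{\pm1}}C_k=A_k\times\gen r$. Thus (1) and (2) hold there for this $k$. So does (4), since $C_k$ is finite.

We claim that for $l\ge k+4$ there is an embedding $P_k\to P_l$ equal to the identity on $H$. Choose $\gamma\in\Sigma$ with
\[
\gamma(j)=j\ \ (j<k),\qquad \gamma(j)\ge l\ \ (k\le j<l),\qquad \gamma(l+j)=k+j\ \ (0\le j\le3),
\]
and put $z=a_l\gamma$ and $F={}^z(A_k\times R_l)$. The natural isomorphism $A_k\times R_k\to A_k\times R_l$, followed by conjugation by $z$, is the identity on $C_k$. This defines a map $P_k\cong H*_{C_k}F\to P_l$.

Let $e=[v,w]$ be the base edge of the Bass--Serre tree of $P_l$, with $H$ fixing $v$. The path $v,w,a_lv,zw$ is a geodesic with last edge $ze$. The group $F$ fixes $zw$, and the stabilizer of $ze$ in $F$ is $C_k$. An element of $H$ fixing $ze$ fixes the whole geodesic. It therefore lies in $A_l\times\gen r$ and commutes with $a_l$, so it lies in $(A_l\times\gen r)\cap{}^\gamma C_l=C_k$. Consider the two half-trees separated by $ze$. Elements of $H\setminus C_k$ send the one containing $zw$ into the other, and elements of $F\setminus C_k$ do the reverse. The ping-pong lemma for amalgams proves the claim.

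Let $P$ be the union of a resulting chain $P_0\subset P_4\subset P_8\subset\cdots$, and embed each remaining $P_k$ in a term of this chain. All four properties follow.
\end{proof}

Let $D$ be the group of isometries $x\mapsto\pm x+q$ of the line $\lambda=\R$, with $q\in\Z[1/2]$. Identify $r$ with $x\mapsto-x$, and put
\[
N=P*_{A\times\gen r}(A\times D).
\]
Let $Y$ be the graph of actions in which $A\times D$ acts on $\lambda$ through $D$, and $P$ acts on a point $o$ attached at $0\in\lambda$. Every arc of $Y$ is a finite union of arcs in translates of $\lambda$, and every arc of $\lambda$ has stabilizer $A$. Write $|h|=d_Y(o,ho)$ for $h\in N$.

\subsection{The limit group}

Choose elements $m_i\in\Gamma$ that preserve $\{0,\dots,2i-1\}$ and fix $2i$ and $2i+1$, in such a way that \emph{every tail of $(m_i)_{i\ge0}$ generates $\Gamma$}. This is possible. Any given transposition is admissible for all large $i$, and every coset of $\Sigma$ has an admissible element for every $i$. So we can use each transposition, and each coset in a generating set of $\Gamma/\Sigma$, infinitely often.

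Let $n_i\in D$ be the translation by $\delta_i=8^{-i}$, and put $g_i=n_im_i\in N$. Then $|g_i|=\delta_i$. Moreover, $g_i$ normalizes $A$ and $A_{2i}$, and commutes with $b_{2i}$ and $b_{2i+1}$.

Let $\bar P=\{\bar p:p\in P\}$ be a second copy of $P$, and define
\[
L_i=N*_{A_{2i}=\bar A_{2i}}\bar P,\qquad w_i=\bar a_{2i}\,g_i\,\bar a_{2i+1}\,g_i^{-1}\in L_{i+1}.
\]
As $w_i$ centralizes $A_{2i}$, there is a homomorphism $\varphi_i:L_i\to L_{i+1}$ which is the identity on $N$ and sends $\bar p$ to ${}^{w_i}p$. Explicitly,
\begin{equation}\label{subst}
\varphi_i(\bar p)=\bar a_{2i}\;g_i\;\bar a_{2i+1}\;(g_i^{-1}pg_i)\;\bar a_{2i+1}^{-1}\;g_i^{-1}\;\bar a_{2i}^{-1}.
\end{equation}
Let $G$ be the direct limit. It contains $N$. If $t_i\in G$ is the image of $w_i$, then $\bar p\in L_i$ has image ${}^{t_i}p$. Hence $t_i$ centralizes $A_{2i}$, and
\begin{equation}\label{rel}
t_i={}^{t_{i+1}}a_{2i}\cdot{}^{g_it_{i+1}}a_{2i+1}.
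\end{equation}
Also, $G$ is generated by $N$ and any tail of $(t_i)$. Put
\[
E_i=\gen{A,\ {}^{t_i}b_{2i},\ {}^{t_i}b_{2i+1}}.
\]

\begin{lem}\label{E}
The group $E_i$ contains $t_i$, $E_{i+1}$, ${}^{g_i}E_{i+1}$ and $D$. Moreover $G=\gen{\Gamma,E_i}$ for every $i$, and $G$ is finitely generated.
\end{lem}

\begin{proof}
Write $k=2i$, $t=t_{i+1}$ and $g=g_i$, and write \eqref{rel} as $t_i=\alpha\alpha'$. Both $t$ and $g$ commute with $b_k$ and $b_{k+1}$, so $\alpha'$ commutes with $b_k$. Therefore ${}^{t_i}b_k={}^{ta_k}b_k$, and
\begin{equation}\label{R}
\gen{b_k,{}^{t_i}b_k}={}^tR_k.
\end{equation}
In particular $\alpha\in E_i$. It follows that $E_i$ contains ${}^{\alpha'}b_{k+1}={}^{gta_{k+1}}b_{k+1}$. It also contains $b_{k+1}={}^{gt}b_{k+1}$, hence ${}^{gt}R_{k+1}$. Thus $\alpha'\in E_i$ and $t_i\in E_i$. Since $R_k$ and $R_{k+1}$ both contain $b_{k+2}$ and $b_{k+3}$, we get $E_{i+1}\subset E_i$ and ${}^gE_{i+1}\subset E_i$.

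These facts hold for all $i$. So $t\in E_{i+1}\subset E_i$, and \eqref{R} gives $R_{2i}\subset E_i$. In particular $r$ lies in every $E_j$. For $j\ge i$ we deduce that $E_i$ contains $({}^{g_j}r)r=n_j^2$. These translations and $r$ generate $D$.

Finally, $\gen{\Gamma,E_i}$ contains $H$, $D$, and all $R_{2j}$ and $t_j$ with $j\ge i$. By Lemma \ref{P}(3) it contains $N$, so it equals $G$. In particular $G=\gen{H,t_0}$ is finitely generated.
\end{proof}

\begin{prop}\label{FA}
The group $G$ has property (FA).
\end{prop}

\begin{proof}
Let $G$ act on a simplicial tree, and let $x$ be a vertex fixed by $H$. By \eqref{R},
\[
Q_i=\gen{A_{2i+1},{}^{t_i}b_{2i}}={}^{t_{i+1}}(A_{2i}R_{2i})
\]
is a finite subgroup of $E_i$. It contains ${}^{t_{i+1}}b_{2i+2}$ and ${}^{t_{i+1}}b_{2i+3}$. Let $x_i$ be the projection of $x$ to its fixed tree.

Each of the displayed generators of $Q_{i+1}$ fixes $x_{i+1}$ and one of $x,x_i$. So $Q_{i+1}$ fixes the median of these three vertices, which forces $x_{i+1}\in[x,x_i]$. As the tree is simplicial, there are a vertex $y$ and an index $i_0$ with $x_i=y$ for all $i\ge i_0$. Then $A$ fixes $y$, and so does $E_{i+1}\subset\gen{A,Q_i}$ for $i\ge i_0$.

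Let $i>i_0$. Since $n_i\in E_i$, Lemma \ref{E} gives ${}^{m_i}Q_{i+1}\subset E_i$. So $Q_{i+1}$ fixes $m_i^{-1}y$. This vertex is at the same distance from $x$ as $y=x_{i+1}$, hence equals $y$. The elements $m_i$ with $i>i_0$ generate $\Gamma$, so $G=\gen{\Gamma,E_{i_0+1}}$ fixes $y$.
\end{proof}

\subsection{The limit tree}

A \emph{word of level $i$} is an expression $h_0\bar p_1h_1\cdots\bar p_sh_s$ in $L_i$, with $h_j\in N$ and $p_j\in P$. A letter other than $h_0$ and $h_s$ is \emph{bad} if it lies in $A$ or $\bar A$. A word with no bad letter is \emph{legal}. Legal words are reduced in the amalgam. The substitution \eqref{subst} turns a legal word of level $i$ into a legal word of level $i+1$, keeping all the letters $h_j$.

\begin{lem}\label{legal}
Every element of $G$ is represented by a legal word.
\end{lem}

\begin{proof}
An element of $N$ or $\bar P$, or a product of two legal words of the same level, is given by a word with at most one bad letter. So it suffices to treat such a word, of level $i$ say. A bad letter in the amalgamated subgroup can be merged with its two neighbours, giving a shorter word with at most one bad letter. We may thus assume that the bad letter is $c$ or $\bar c$, with $c\in A\setminus A_{2i}$.

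Suppose that it is $c\in N$. Pass to the level $j\ge i$ for which $c\in A_{2j+2}\setminus A_{2j}$, and substitute once more. The only bad letter is now in a subword $\bar a_{2j}^{-1}c\,\bar a_{2j}$. In $L_{j+1}$ this is a single element of $\bar P$, which is outside $\bar A$ by Lemma \ref{P}(2). We get a legal word.

Suppose that it is $\bar c$. After applying \eqref{subst}, the only bad letter is $c'=g_i^{-1}cg_i$. If $c\notin A_{2i+2}$, we are in the previous case. If $c\in A_{2i+2}\setminus A_{2i+1}$, the same holds for $c'$, and $\bar a_{2i+1}c'\bar a_{2i+1}^{-1}$ is a single element of $\bar P\setminus\bar A$. If $c\in A_{2i+1}\setminus A_{2i}$, the whole right side of \eqref{subst} equals $\bar a_{2i}\bar c\,\bar a_{2i}^{-1}\in\bar P\setminus\bar A$. Each case yields a legal word.
\end{proof}

Let $T_i$ be the graph of actions for $L_i$ obtained by joining $o\in Y$ to a point fixed by $\bar P$, by an edge of length $4\delta_i$ with stabilizer $A_{2i}$. A legal word of level $i$ moves $o$ in $T_i$ by its \emph{weight}
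\[
8s\delta_i+\sum_j|h_j|.
\]
If $p\in P\setminus A$, then $p$ fixes no subarc of $[o,g_io]\subset\lambda$, so $|g_i^{-1}pg_i|=2\delta_i$. The right side of \eqref{subst} then has weight $32\delta_{i+1}+4\delta_i=8\delta_i$. So substitution preserves the weight of legal words.

It follows that for $g\in G$, the displacement of $o$ in $T_i$ by compatible lifts of $g$ is eventually constant. Call this value $\|g\|$. It is the weight of any legal word for $g$. The left-invariant pseudometric $\|g^{-1}g'\|$ satisfies the four-point condition, since each $T_i$ does. Hence there is an action of $G$ on an $\R$-tree $T=\bigcup_g[o,go]$ with $d(o,go)=\|g\|$ \cite[Chapter 2, \S4]{Chi01}. We identify $Y$ with the convex hull of $No$ in $T$.

\begin{lem}\label{stable}
Every arc of $\lambda$ has stabilizer $A$ in $G$. Every arc of $T$ has a subarc in a translate of $\lambda$.
\end{lem}

\begin{proof}
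A legal word of weight zero has $s=0$, so the stabilizer of $o$ lies in $N$. An arc of $\lambda$ contains a point of $Do$. Its stabilizer therefore lies in $N$, and equals $A$.

For the second assertion, it is enough to consider an arc $J\subset[o,go]$. A legal word of level $i$ for $g$ divides $[o,go]$ into pieces, because $\|g\|$ is the sum of the displacements of its letters. The letters $h_j$ give pieces in translates of $Y$. The letters $\bar p_j$ give pieces of length $8\delta_i$, and by \eqref{subst} each of these contains a translate of $[o,g_io]\subset\lambda$. For large $i$, the arc $J$ shares an arc with a piece of the first kind or contains a piece of the second kind.
\end{proof}

\begin{lem}\label{malnormal}
For every $g\in G$, either ${}^gA=A$ or $A\cap{}^gA$ is finite.
\end{lem}

\begin{proof}
Write $N=P*_HM$, where $M=H*_{A\times\gen r}(A\times D)$ normalizes $A$. If $g\in N\setminus M$, then $A\cap{}^gA$ fixes two vertices of type $M$ in the Bass--Serre tree. It thus fixes two edges at a vertex of type $P$, and is finite by Lemma \ref{P}(4).

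If $g\notin N$, take a legal word for $g$, of level $i$. It has $s\ge1$. After two substitutions it has an interior letter $h=g_{i+1}^{-1}a_{2i}g_{i+1}$. This letter persists at all later levels, and the part of the word preceding it represents a fixed element $q\in G$.

Let $x\in A\cap{}^gA$. For some large $j$ this relation already holds in $L_j$, with $g$ replaced by its legal word. In the Bass--Serre tree of $L_j$, the element $x$ then fixes the path determined by this reduced word, and in particular the two edges on either side of the letter $h$. So $x\in{}^q(A\cap{}^hA)$. By Lemma \ref{P}(2), this group is a conjugate of $A_{2i}$, and it does not depend on $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
By Lemma \ref{E} and Proposition \ref{FA}, $G$ is finitely generated and has property (FA). By Lemma \ref{stable}, its action on $T$ is BF-stable and every arc stabilizer is conjugate into $A$.

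Let $J$ be an arc with $G(J)$ infinite. By Lemma \ref{malnormal}, all subarcs of $J$ lying in translates of $\lambda$ have the same stabilizer $A'$. Their union is dense in $J$, so $A'$ fixes $J$. Every subarc of $J$ contains one of them, so its stabilizer is exactly $A'$. Thus $J$ is stable.

Finally, $n_0$ is hyperbolic, so $T$ has a non-degenerate minimal invariant subtree. The action on this subtree has all the required properties.
\end{proof}

\end{document}
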